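\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[letterpaper, textheight=22cm, textwidth=14cm, centering]{geometry}
\usepackage[colorlinks=true, linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\DGCat}{\mathsf{DGCat}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Disj}{\mathsf{Disj}}
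\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\Eis}{\mathsf{Eis}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Hecke}{\mathsf{H}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\Mnfd}{\mathsf{Mnfd}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Stk}{\mathsf{Stk}_{\mathsf{perf},\mathsf{lfp}}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\lbar}[1]{\overline{#1}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\title{Factorization homology of Hecke categories without excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In connection with the Betti Langlands program, Ho and Li attached an $\En_n$-Hecke category $\Hecke_n(\cY,\cZ)$ to every map $\cY\to\cZ$ of perfect, locally finitely presented stacks, and proved that
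\[
	\int_M \Hecke_n(\cY,\cZ) \simeq \IndCoh_0\Big(\big(\cY^{\partial M}\times_{\cZ^{\partial M}}\cZ^M\big)^\wedge_{\cY^M}\Big)
\]
for topological $n$-manifolds $M$. For $BP\to BG$, this formula assembles spectral Eisenstein series from disks.

We give a direct proof, in the same generality, by evaluating the colimit that defines the left hand side. The category $\IndCoh_0$ is monadic over $\QCoh$. The PBW filtration on the monad reduces the formula to its known analog for $\QCoh$ and to the fact that compactly supported cohomology is a cosheaf. The argument uses neither $\otimes$-excision, nor descent for $\IndCoh_0$, nor the relative K\"unneth formula for $\IndCoh_0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $G$ be a reductive group and $M$ a surface. The spectral side of the Betti Langlands conjecture~\cite{BZN} is a category of sheaves on the stack $\LS_G(M)$ of $G$-local systems. Following the pattern of~\cite{AG}, one expects to build it out of Eisenstein categories $\Eis_{G,P}(M)$, one for each standard parabolic subgroup $P$. Ho and Li~\cite{HL} discovered that these pieces are local on $M$: there is an $\En_2$-category $\Hecke_{G,P}$ such that
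\[
	\int_M \Hecke_{G,P} \simeq \Eis_{G,P}(M).
\]
This is an instance of their main theorem, which treats manifolds of any dimension and a general map of stacks in place of $BP\to BG$.

\subsubsection{The proof by excision} \label{sss:old}
The only proof of that theorem known to us is the original one. It shows that the right hand side is a homology theory for manifolds, and it has four ingredients.
\begin{enumerate}[label=(\roman*)]
	\item The Ayala--Francis characterization of factorization homology~\cite{AF}, which rests on handle decompositions of topological manifolds, reduces the theorem to computing a relative tensor product for each collar gluing.
	\item This tensor product is resolved by a bar complex taken relative to an auxiliary monoidal category, whose actions have to be identified.
	\item A relative K\"unneth formula for $\IndCoh_0$ computes the terms of the bar complex. It is needed for unbounded stacks, beyond the case stated in~\cite[Proposition 4.5.5]{Ber21}.
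	\item The resulting simplicial category is matched with one coming from a \v{C}ech nerve, to which Beraldo's descent theorem~\cite[Proposition 4.4.1]{Ber21} applies.
\end{enumerate}

\subsection{The goal of this paper}
Our purpose is to prove the theorem without any of these four steps. We never cut $M$, and we form no relative tensor product of $\IndCoh_0$ categories. About $\IndCoh_0$ we need only the construction of the categories and of the functors between them. The geometric part of the proof is the computation of one tangent complex.

\subsection{The main results}

For a map of stacks $\cY\to\cZ$ and a map of finite spaces $N\to M$, put
\[
	(\cY,\cZ)^{N,M} = \cY^N\times_{\cZ^N}\cZ^M,
\]
where $\cY^N$ is the derived mapping stack. If $M$ is the interior of a compact topological $n$-manifold with boundary $\partial M$, possibly empty, set
\[
	\Eis_n(\cY,\cZ)(M) = \IndCoh_0\Big(\big((\cY,\cZ)^{\partial M,M}\big)^\wedge_{\cY^M}\Big).
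\]
This is functorial for open embeddings, and its restriction to disks is the $\En_n$-Hecke category $\Hecke_n(\cY,\cZ)$.

\begin{thm}[Ho--Li; Theorem~\ref{thm:main} below] \label{thm:intro}
Suppose that $\cY$ and $\cZ$ are perfect and locally of finite presentation. For every $M$ as above, the canonical functor
\[
	\int_M \Hecke_n(\cY,\cZ) \to \Eis_n(\cY,\cZ)(M)
\]
is an equivalence.
\end{thm}

No boundedness is assumed of the stacks, and no smooth structure or orientation is assumed of $M$. The formulas for manifolds of lower dimension and for Eisenstein series are Corollaries~\ref{cor:lower} and~\ref{cor:Eis}.

\subsubsection{The idea of the proof}
The source of the functor is a colimit over finite disjoint unions of disks $U\subseteq M$. The term indexed by $U$ is the category of modules over a monad on $\QCoh(\cY^U)$. A formal statement, Lemma~\ref{lem:criterion}, lets us take the colimit of the underlying categories and the colimit of the monads separately. The first is $\QCoh(\cY^M)$. After base change to $\cY^M$, the monad indexed by $U$ has a filtration with associated graded
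\[
	\Sym\, \Gamma_c(U;\cL), \qquad \cL_x = \ev_x^*\TT_{\cY/\cZ} \quad (x\in M).
\]
The second colimit is therefore computed by $\colim_U \Gamma_c(U;\cL)\simeq\Gamma_c(M;\cL)$.

\subsection{Relation to other work}

\subsubsection{Earlier cases}
Theorem~\ref{thm:intro} and the objects in it are due to Ho and Li. The case $\cY=\cZ$ is the formula $\int_M\QCoh(\cY)\simeq\QCoh(\cY^M)$ of Ben-Zvi--Francis--Nadler~\cite{BFN}, whose tensor product theorem is an input both here and in~\cite{HL}. The case $\cZ=\pt$ was treated by Beraldo~\cite{Ber19}, also by excision.

\subsubsection{Enveloping algebras}
Reducing a local-to-global statement about an enveloping algebra to a linear one is an established technique. See~\cite[\S4.8]{BD} for chiral homology, and~\cite[Proposition 5.13]{AF} and~\cite{Kn} for factorization homology, where compactly supported cochains play the same role as here. Over a fixed base, computing a sifted colimit of our monads on the associated graded is also the idea behind Beraldo's descent theorem. In the present situation the base $\cY^U$ moves with $U$, and Lemma~\ref{lem:criterion} is what allows the technique to be used nonetheless.

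A related formula, for the algebra of principal parts on a mapping stack, was recently obtained by Francis--Gwilliam--Kaipa~\cite{FGK}. We do not use it.

\section{Preliminaries}

This section fixes notation, mostly that of~\cite{HL}, and states the results that we take from the literature.

\subsection{Category theory} \label{ss:cat}
The ground field $k$ is algebraically closed of characteristic $0$, and category means $\infty$-category. We write $\Spc$ for the category of spaces. We write $\DGCat$ for the category of presentable stable $k$-linear categories and continuous (i.e.\ colimit preserving) functors.

A category $I$ is \emph{sifted} if it is non-empty and the diagonal $I\to I\times I$ is cofinal. Such a category is weakly contractible. We use three standard facts.
\begin{enumerate}[label=(C\arabic*)]
	\item \label{C:lim} The colimit of a diagram in $\DGCat$ is the limit of the diagram of right adjoints~\cite[Vol.~I, Ch.~1, Proposition 2.5.7]{GR}.
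	\item \label{C:rel} Consider a functor between coCartesian fibrations over $I$ that preserves coCartesian arrows. If it has a right adjoint on each fiber, then it has a right adjoint relative to $I$~\cite[Proposition 7.3.2.6]{HA}. The induced functor on categories of sections thus has a right adjoint which, together with the unit and counit, is computed termwise.
	\item \label{C:alg} The forgetful functor $\CAlg(\DGCat)\to\DGCat$ preserves sifted colimits~\cite[Corollary 3.2.3.2]{HA}.
\end{enumerate}

\subsection{Derived algebraic geometry}
Stacks are derived, algebraic, quasi-compact, almost of finite type, and have affine diagonal. A stack $\cW$ is \emph{perfect} if $\QCoh(\cW)$ is the ind-completion of $\Perf(\cW)$. It is \emph{locally of finite presentation} if its cotangent complex is perfect. Stacks with both properties form a category $\Stk$. This category is closed under finite limits, and for a fiber product in it we have
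\begin{equation} \label{eq:BFN}
	\QCoh(\cW_1)\otimes_{\QCoh(\cW)}\QCoh(\cW_2)\simeq\QCoh(\cW_1\times_\cW\cW_2);
\end{equation}
see~\cite[Proposition 3.24 and Theorem 4.7]{BFN}. In particular, if $\cY\in\Stk$ and $N$ is a finite space, then $\cY^N=\lim_N\cY$ lies in $\Stk$. A map $\cW\to\cX$ in $\Stk$ has a relative tangent complex $\TT_{\cW/\cX}\in\Perf(\cW)$.

\subsection{The theory of \texorpdfstring{$\IndCoh_0$}{IndCoh0}} \label{ss:IndCoh}
This theory was introduced in~\cite{AG} and extended to unbounded stacks in~\cite[\S4]{Ber21}.

\subsubsection{The construction} \label{sss:construction}
Let $\cW\to\cX$ be a map in $\Stk$, and let $\iota$ be the map from $\cW$ to the formal completion $\cX^\wedge_\cW=\cW_\dR\times_{\cX_\dR}\cX$. The monad $\iota^!\iota_*$ on $\IndCoh(\cW)$ is the universal envelope of the relative tangent Lie algebroid. It carries a canonical PBW filtration~\cite[Vol.~II, Ch.~9, Theorem 6.1.2]{GR}. Since $\TT_{\cW/\cX}$ is perfect, each step of the filtration preserves the full subcategory $\Upsilon\colon\Perf(\cW)\hookrightarrow\IndCoh(\cW)$. Ind-extending the steps and taking their colimit gives a continuous monad on $\QCoh(\cW)$, which we denote by $\Diff_{\cW/\cX}$. (Beraldo writes $\mathcal{U}^{\QCoh}(\TT_{\cW/\cX})$.) By definition~\cite[Definition 4.1.6]{Ber21},
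\[
	\IndCoh_0(\cX^\wedge_\cW) = \Diff_{\cW/\cX}\text{-}\mathsf{mod}\,(\QCoh(\cW)).
\]
For bounded $\cW$, this agrees with $\IndCoh(\cX^\wedge_\cW)\times_{\IndCoh(\cW)}\QCoh(\cW)$.

The following properties belong to the construction of the theory in~\cite[\S4]{Ber21}.
\begin{enumerate}[label=(I\arabic*)]
	\item \label{I:PBW} \emph{Filtration.} The functor $\Diff_{\cW/\cX}$ is the colimit of a filtration indexed by $m\geq0$ whose $m$-th graded piece is $\Sym^m(\TT_{\cW/\cX})\otimes-$. For fixed $\cW$, these data are functorial in $\cX$.
	\item \label{I:push} \emph{Pushforward.} A map $\cX'\to\cX$ under $\cW$ induces a map of monads $\Diff_{\cW/\cX'}\to\Diff_{\cW/\cX}$, and the pushforward is extension of scalars along it. For $\cX'=\cW$, this is the free module functor $\QCoh(\cW)\to\IndCoh_0(\cX^\wedge_\cW)$. Its right adjoint, the forgetful functor, is continuous and conservative.
	\item \label{I:pull} \emph{Pullback.} Given $\cX'\to\cX$, let $p\colon\cW'=\cW\times_\cX\cX'\to\cW$ be the projection. The pullback $\IndCoh_0(\cX^\wedge_\cW)\to\IndCoh_0((\cX')^\wedge_{\cW'})$ is $p^*$ on underlying quasi-coherent sheaves, and base change gives an equivalence
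	\[
		p^*\circ\Diff_{\cW/\cX}\xrightarrow{\ \simeq\ }\Diff_{\cW'/\cX'}\circ p^*.
	\]
\end{enumerate}

\subsubsection{Functoriality} \label{sss:functoriality}
Let $\Corr'$ be the following category of correspondences. Its objects are the maps $\cW\to\cX$ in $\Stk$, written $(\cW,\cX)$. A morphism $(\cW_1,\cX_1)\to(\cW_2,\cX_2)$ is a commutative diagram
\[
\begin{tikzcd}
	\cW_1 \ar{d} & \cW_2 \ar{l} \ar{d} \ar[equal]{r} & \cW_2 \ar{d} \\
	\cX_1 & \cX' \ar{l} \ar{r} & \cX_2
\end{tikzcd}
\]
whose left square is Cartesian. Pulling back along the left square and pushing forward along the right one defines a functor $\IndCoh_0\colon\Corr'\to\DGCat$~\cite[Proposition 4.7.2]{Ber21}.

We record two formal features of $\Corr'$. First, the factorization of the above morphism as
\begin{equation} \label{eq:factor}
	(\cW_1,\cX_1)\to(\cW_2,\cX')\to(\cW_2,\cX_2)
\end{equation}
is functorial in the morphism. Indeed, backward and forward maps form a factorization system on any category of correspondences~\cite[Proposition 4.9]{HHLN}. Second, a morphism $(\cV,\cV)\to(\cW,\cX)$ is the same as a map $\cW\to\cV$. Hence the forward map
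\begin{equation} \label{eq:counit}
	(\cW,\cW)\to(\cW,\cX)
\end{equation}
is the counit of an adjunction, and so is natural in $(\cW,\cX)\in\Corr'$.

\subsection{Factorization homology}

\subsubsection{Manifolds and their boundaries} \label{sss:manifolds}
The objects of $\Mnfd_n$ are the interiors $M$ of compact topological $n$-manifolds $\lbar M$, and its mapping spaces are the spaces of open embeddings. We put $\partial M=\lbar M\setminus M$.

For an embedding $U\hookrightarrow M$ in $\Mnfd_n$, the symbol $\lbar M\setminus U$ stands for the homotopy type of $M\setminus K$, where $K\subseteq U$ is the complement of an open collar in $\lbar U$. As the collar shrinks, the sets $K$ exhaust $U$ and this homotopy type does not change, so it depends only on the embedding. It is the literal complement whenever the embedding extends to $\lbar U\hookrightarrow\lbar M$. The open cover $M=U\cup(M\setminus K)$ gives a pushout of finite spaces
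\begin{equation} \label{eq:pushout}
	M\simeq U\sqcup_{\partial U}(\lbar M\setminus U).
\end{equation}

\subsubsection{Disks}
Let $\Disk_n\subseteq\Mnfd_n$ be the full subcategory of finite disjoint unions of copies of $\RR^n$. As in~\cite{HL}, an \emph{$\En_n$-category} means a symmetric monoidal functor $\mathsf{A}\colon\Disk_n\to\DGCat$. Its factorization homology is\footnote{We allow $U=\emptyset$, as in~\cite{AF,HA}. For non-empty $M$, leaving it out does not affect the colimit. Indeed, $I=(\Disk_n)_{/M}$ is sifted, so $I_{U/}\to I$ is cofinal, and for $U\neq\emptyset$ this functor lands in the full subcategory of non-empty objects.}
\[
	\int_M\mathsf{A}=\colim_{U\in(\Disk_n)_{/M}}\mathsf{A}(U).
\]
Let $\Disj(M)$ be the poset of open subsets of $M$ that are finite disjoint unions of copies of $\RR^n$. We need two facts about the indexing category.
\begin{enumerate}[label=(D\arabic*)]
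	\item \label{D:cofinal} The functor $\Disj(M)\to(\Disk_n)_{/M}$ is cofinal~\cite[Proposition 5.5.2.13]{HA}.
	\item \label{D:sifted} The category $(\Disk_n)_{/M}$ is sifted~\cite[Proposition 5.5.2.15]{HA}.
\end{enumerate}

\subsubsection{Compact supports}
Let $\cL\colon M\to\cC$ be a local system with values in a compactly generated DG category. For a space $N$ over $M$, put $\Gamma(N;\cL)=\lim_{x\in N}\cL_x$. For $U\hookrightarrow M$ in $\Mnfd_n$, put
\[
	\Gamma_c(U;\cL)=\fib\big(\Gamma(M;\cL)\to\Gamma(\lbar M\setminus U;\cL)\big).
\]
By~\S\ref{sss:manifolds}, this is the usual complex of compactly supported cochains on $U$. The next lemma is standard.

\begin{lem} \label{lem:cosheaf}
The maps
\[
	\colim_{U\in\Disj(M)}U\to M \qquad\text{and}\qquad \colim_{U\in\Disj(M)}\Gamma_c(U;\cL)\to\Gamma_c(M;\cL)
\]
are equivalences, in $\Spc$ and in $\cC$ respectively.
\end{lem}
\begin{proof}
Disks form a neighborhood basis of each $x\in M$. Thus the poset $\{U\in\Disj(M): x\in U\}$ is cofiltered, hence weakly contractible. This is exactly the hypothesis of the Seifert--van Kampen theorem~\cite[Theorem A.3.1]{HA}, whose conclusion is the first assertion.

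For the second, applying $\Hom(c,-)$ for compact $c\in\cC$ reduces us to $\cC=\Vect$. Regard $\cL$ as a sheaf of complexes, and let $\cL_U$ be the extension by zero of $\cL|_U$. The stalk of $\colim_U\cL_U$ at $x$ is $\colim_{U\ni x}\cL_x\simeq\cL_x$, so $\colim_U\cL_U\simeq\cL$. Now apply the continuous functor $\Gamma_c(M;-)$.
\end{proof}

\section{Hecke categories and their factorization homology}
We recall the objects of the theorem in~\S\ref{ss:Eis} and~\S\ref{ss:Hecke}, following~\cite{HL}. The proof occupies~\S\ref{ss:main}, and~\S\ref{ss:BP} specializes the result to Eisenstein series. A map $\cY\to\cZ$ in $\Stk$ is fixed throughout.

\subsection{The functor \texorpdfstring{$\Eis$}{Eis}} \label{ss:Eis}
Consider the functor $\Mnfd_n\to\Corr'$ that sends $M$ to $\big(\cY^M,(\cY,\cZ)^{\partial M,M}\big)$, and an embedding $U\hookrightarrow M$ to the diagram of restriction maps
\begin{equation} \label{eq:pants}
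\begin{tikzcd}
	\cY^U \ar{d} & \cY^M \ar{l} \ar{d} \ar[equal]{r} & \cY^M \ar{d} \\
	(\cY,\cZ)^{\partial U,U} & (\cY,\cZ)^{\lbar M\setminus U,M} \ar{l} \ar{r} & (\cY,\cZ)^{\partial M,M}.
\end{tikzcd}
\end{equation}
The left square is Cartesian: by~\eqref{eq:pushout}, the middle column is obtained from the left one by base change along $\cY^{\lbar M\setminus U}\to\cY^{\partial U}$. Composing with $\IndCoh_0$ gives
\[
	\Eis=\Eis_n(\cY,\cZ)\colon\Mnfd_n\to\DGCat.
\]

\subsection{\texorpdfstring{$\En_n$}{En}-Hecke categories} \label{ss:Hecke}
The Hecke category $\Hecke_n(\cY,\cZ)$ is the restriction of $\Eis$ to $\Disk_n$. Exterior products make it symmetric monoidal, and~\eqref{eq:pants}, for several disks inside a larger one, is the pair of pants multiplication. Only the underlying functor will matter below. The functoriality of $\Eis$ provides a comparison functor, natural in $M$,
\begin{equation} \label{eq:comparison}
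	\int_M\Hecke_n(\cY,\cZ)=\colim_{U\in(\Disk_n)_{/M}}\Eis(U)\to\Eis(M).
\end{equation}

\subsection{The main theorem} \label{ss:main}

\begin{thm} \label{thm:main}
The functor~\eqref{eq:comparison} is an equivalence for every $M\in\Mnfd_n$.
\end{thm}

We first prove a general criterion, and then check its three hypotheses.

\subsubsection{Colimits of monadic adjunctions}
Let $I$ be a small category. Suppose we are given a commutative diagram in $\DGCat$, functorial in $i\in I$,
\begin{equation} \label{eq:abstract}
\begin{tikzcd}
	\cC_i \ar{r}{p_i} \ar{d}[swap]{F_i} & \cC \ar[equal]{r} \ar{d}[swap]{F'_i} & \cC \ar{d}{F} \\
	\cE_i \ar{r} & \cE'_i \ar{r} & \cE,
\end{tikzcd}
\end{equation}
whose last column is constant. Assume that the vertical functors have continuous and conservative right adjoints $R_i$, $R'_i$, $R$. Write $A_i=R_iF_i$, $A'_i=R'_iF'_i$ and $A=RF$ for the three monads. The Beck--Chevalley transformations of the two squares give maps $p_iA_i\to A'_ip_i$ and $A'_i\to A$.

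\begin{lem} \label{lem:criterion}
Assume that $I$ is sifted and that
\begin{enumerate}[label=\textup{(\alph*)}]
	\item \label{a} $\colim_i\cC_i\to\cC$ is an equivalence;
	\item \label{b} $p_iA_i\to A'_ip_i$ is an equivalence for each $i$;
	\item \label{c} $\colim_iA'_i\to A$ is an equivalence of endofunctors of $\cC$.
\end{enumerate}
Then $\colim_i\cE_i\to\cE$ is an equivalence.
\end{lem}
\begin{proof}
Let $\mathbf{C}$ be the category of all sections of the coCartesian fibration classified by $i\mapsto\cC_i$. An object is a family $c_i\in\cC_i$ with coherent maps $u(c_i)\to c_j$, where $u\colon\cC_i\to\cC_j$ runs over the transition functors. Colimits in $\mathbf{C}$ are computed termwise. Call a section \emph{Cartesian} if the adjoint maps $c_i\to u^R(c_j)$ are equivalences. By~\ref{C:rel}, there is an adjunction
\[
	\lambda_\cC\colon\mathbf{C}\rightleftarrows\cC\colon\rho_\cC, \qquad \lambda_\cC(c)=\colim_i p_ic_i, \qquad \rho_\cC(x)=(p_i^Rx)_i.
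\]
By~\ref{C:lim}, condition~\ref{a} says that $\rho_\cC$ is an equivalence onto the full subcategory of Cartesian sections. Equivalently:
\begin{equation} \label{eq:star}
	\text{the counit is invertible, and the unit is invertible on Cartesian sections.} \tag{$*$}
\end{equation}
Define $\lambda_\cE\colon\mathbf{E}\rightleftarrows\cE\colon\rho_\cE$ in the same way. We must prove~\eqref{eq:star} for this second adjunction.

The $F_i$ induce a functor $\mathbf{F}\colon\mathbf{C}\to\mathbf{E}$ with $\lambda_\cE\mathbf{F}\simeq F\lambda_\cC$. By~\ref{C:rel}, its right adjoint $\mathbf{R}$ is given termwise by the $R_i$, so it is continuous and conservative. It preserves Cartesian sections, because the $R_i$ commute with the right adjoints of the transition functors. Passing to right adjoints in $\lambda_\cE\mathbf{F}\simeq F\lambda_\cC$ gives $\mathbf{R}\rho_\cE\simeq\rho_\cC R$. These two equivalences have a common mate
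\[
	\beta\colon\lambda_\cC\mathbf{R}\to R\lambda_\cE.
\]

We claim that $\beta$ is invertible. Its source and target are continuous. The image of $\mathbf{F}$ generates $\mathbf{E}$ under colimits, since $\mathbf{R}$ is continuous and conservative. So it suffices to evaluate $\beta$ on an object $\mathbf{F}c$. Mates are compatible with pasting of squares, so there $\beta$ is the composite
\[
	\colim_i p_iA_ic_i \to \colim_i A'_ip_ic_i \to \colim_i Ap_ic_i \simeq A\big(\colim_i p_ic_i\big).
\]
The first arrow is invertible by~\ref{b}. Since $I$ is sifted, the second is identified with
\[
	\colim_j\,\colim_i A'_i(p_jc_j)\to\colim_j A(p_jc_j),
\]
which is invertible by~\ref{c}. This proves the claim.

The pair $(\mathbf{R},R)$ is therefore a morphism of adjunctions: it carries the unit and counit of $(\lambda_\cE,\rho_\cE)$ to those of $(\lambda_\cC,\rho_\cC)$. Both functors are conservative, and $\mathbf{R}$ preserves Cartesian sections. Hence~\eqref{eq:star} for $\cC$ implies~\eqref{eq:star} for $\cE$.
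\end{proof}

\subsubsection{Applying the criterion}
Fix $M$ and let $I=(\Disk_n)_{/M}$, which is sifted by~\ref{D:sifted}. For $U\in I$, abbreviate
\[
	\cW=\cY^M, \qquad \cX_U=(\cY,\cZ)^{\lbar M\setminus U,M}, \qquad \cX=(\cY,\cZ)^{\partial M,M}.
\]
Factor the morphism~\eqref{eq:pants} as in~\eqref{eq:factor}, and apply the natural transformation~\eqref{eq:counit} to the three terms. Taking $\IndCoh_0$, we obtain a diagram of the form~\eqref{eq:abstract}, functorial in $U\in I$:
\[
\begin{tikzcd}
	\QCoh(\cY^U) \ar{r} \ar{d} & \QCoh(\cW) \ar[equal]{r} \ar{d} & \QCoh(\cW) \ar{d} \\
	\Eis(U) \ar{r}{\text{pull}} & \IndCoh_0\big((\cX_U)^\wedge_\cW\big) \ar{r}{\text{push}} & \Eis(M).
\end{tikzcd}
\]
Its bottom row is the cocone that defines~\eqref{eq:comparison}. By~\ref{I:push}, the vertical arrows are free module functors, so their right adjoints are continuous and conservative. Hypothesis~\ref{b} is~\ref{I:pull} for the left square of~\eqref{eq:pants}. We are left with~\ref{a} and~\ref{c}.

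\subsubsection{The underlying categories}
By~\eqref{eq:BFN}, the functor $N\mapsto\QCoh(\cY^N)$ from finite spaces to $\CAlg(\DGCat)$ preserves finite colimits. It is therefore the restriction of the colimit preserving functor $N\mapsto N\otimes\QCoh(\cY)$ on $\Spc$. By Lemma~\ref{lem:cosheaf} and~\ref{D:cofinal}, we have $\colim_{U\in I}U\simeq M$. Thus
\[
	\colim_{U\in I}\QCoh(\cY^U)\simeq\QCoh(\cY^M)
\]
in $\CAlg(\DGCat)$, and hence in $\DGCat$ by~\ref{C:alg}. This is~\ref{a}.

\subsubsection{The tangent complexes}
Define a local system $\cL\colon M\to\QCoh(\cW)$ by $\cL_x=\ev_x^*\TT_{\cY/\cZ}$, where $\ev_x\colon\cY^M\to\cY$ is evaluation at $x$. Tangent complexes commute with finite limits. So for a finite space $N$ over $M$, we have $\TT_{\cY^N/\cZ^N}|_\cW\simeq\Gamma(N;\cL)$, naturally in $N$.

The map $\cX_U\to\cZ^M$ is a base change of $\cY^N\to\cZ^N$ with $N=\lbar M\setminus U$. The fiber sequence of tangent complexes for $\cW\to\cX_U\to\cZ^M$ therefore reads
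\[
	\TT_{\cW/\cX_U}\to\Gamma(M;\cL)\to\Gamma(\lbar M\setminus U;\cL).
\]
In other words, $\TT_{\cW/\cX_U}\simeq\Gamma_c(U;\cL)$. The same computation with $M$ in place of $U$ gives $\TT_{\cW/\cX}\simeq\Gamma_c(M;\cL)$, and these identifications are natural for inclusions of open subsets. Lemma~\ref{lem:cosheaf} and~\ref{D:cofinal} now give
\begin{equation} \label{eq:tangent}
	\colim_{U\in I}\TT_{\cW/\cX_U}\xrightarrow{\ \simeq\ }\TT_{\cW/\cX}.
\end{equation}

\subsubsection{The monads}
By~\ref{I:push}, the map in~\ref{c} is the map of endofunctors
\[
	\colim_{U\in I}\Diff_{\cW/\cX_U}\to\Diff_{\cW/\cX}
\]
induced by the maps $\cX_U\to\cX$ under the fixed stack $\cW$. By~\ref{I:PBW} it is filtered, and its $m$-th graded piece is given by tensoring with
\[
	\colim_{U\in I}\Sym^m(\TT_{\cW/\cX_U})\to\Sym^m(\TT_{\cW/\cX}).
\]
This is an equivalence by~\eqref{eq:tangent}, because $\Sym^m$ preserves sifted colimits. By induction on $m$, our map is an equivalence on each step of the filtration, and hence on the colimit of the steps. So~\ref{c} holds, and Lemma~\ref{lem:criterion} yields Theorem~\ref{thm:main}. \qed

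\subsubsection{Manifolds of lower dimension}
The factorization homology of an $\En_n$-category over a $d$-manifold $M$, with $d\leq n$, is by definition its factorization homology over $M\times\RR^{n-d}$. Applying the theorem to this product gives the following.

\begin{cor} \label{cor:lower}
For $M\in\Mnfd_d$ with $d\leq n$,
\[
	\int_M\Hecke_n(\cY,\cZ)\simeq\IndCoh_0\Big(\big((\cY,\cZ)^{\partial(\lbar M\times D^{n-d}),M}\big)^\wedge_{\cY^M}\Big).
\]
\end{cor}

\subsection{The case of \texorpdfstring{$BP\to BG$}{BP to BG}} \label{ss:BP}
Let $P$ be a parabolic subgroup of a reductive group $G$. The stacks $BP$ and $BG$ are smooth, and they are perfect by~\cite{BFN}. Write $\LS_P(M)=BP^M$ and $\LS_{G,P}(M,N)=(BP,BG)^{N,M}$. The Eisenstein category of a surface is $\Eis_{G,P}(M)=\Eis_2(BP,BG)(M)$.

The map $BP\to\LS_{G,P}(D^2,S^1)\simeq(P\times_G\pt)/P$ is an isomorphism on classical truncations, so completing along it changes nothing. Since $BP$ is smooth, $\QCoh(BP)\simeq\IndCoh(BP)$. The description of $\IndCoh_0$ in the bounded case (\S\ref{sss:construction}) thus identifies $\Hecke_2(BP,BG)$ with
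\[
	\Hecke_{G,P}=\IndCoh(\LS_{G,P}(D^2,S^1)),
\]
and Theorem~\ref{thm:main} becomes the formula with which we began.

\begin{cor} \label{cor:Eis}
For every $M\in\Mnfd_2$,
\[
	\int_M\Hecke_{G,P}\simeq\Eis_{G,P}(M)=\IndCoh_0\big(\LS_{G,P}(M,\partial M)^\wedge_{\LS_P(M)}\big).
\]
\end{cor}

\end{document}
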